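\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\planes}{\mathcal{L}}
\newcommand{\maps}{\mathcal{W}}
\newcommand{\alg}{\mathcal{A}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{Half-dimensional planes on smooth hypersurfaces\\ of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the number of $m$-planes on a smooth hypersurface of dimension $2m$ and fixed degree $d\ge3$ can grow with $m$. B\'ezout's theorem gives the upper bound $d^{(m+1)^2}$, while the complex Fermat hypersurface gives the lower bound $m^{(1+o(1))m}$. We prove the upper bound $m^{(2+o(1))m}$ in characteristic zero, so the maximum is $\exp(\Theta(m\log m))$. The bound $m^{O_d(m)}$ holds in every characteristic that does not divide $d-1$; it is known to fail when $d-1$ is a power of the characteristic. The proof uses the Hessian to recover each plane from a bounded number of its points, by formulas of degree polynomial in $m$.
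\end{abstract}

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $p\ge0$, and let $X\subset\PP^{2m+1}_K$ be a smooth hypersurface of degree $d\ge3$. An \emph{$m$-plane} is a projective linear subspace of dimension $m$. The hypersurface $X$ contains no linear space of larger dimension, and it contains only finitely many $m$-planes. We write $N(X)$ for their number, and $N(m,d)$ for the maximum of $N(X)$ over all such $X$ defined over $K$. The theorem of Cayley and Salmon on cubic surfaces says that $N(1,3)=27$.

These planes are the simplest algebraic cycles in the middle dimension of $X$, and they have to be accounted for when one counts rational points. In an appendix to a paper of Browning and Heath-Brown on the latter subject, Starr \cite{Starr} asked for the value of $N(m,d)$. The question has two parameters. We are concerned with the case in which the degree is fixed and the dimension grows.

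\subsection{Previous work}

The following bounds are recorded in \cite{Starr}, where finiteness is credited to Debarre.

\begin{theorem}[Debarre, Starr \cite{Starr}]\label{th:old}
If $p=0$, then
\[
(2m+1)!!\;d^{m+1}\le N(m,d)\le d^{(m+1)^2}.
\]
\end{theorem}

The upper bound is B\'ezout's theorem in a chart of the Grassmannian, and it holds in any characteristic. The lower bound holds whenever $p\nmid d$. It comes from the Fermat hypersurface $\sum x_i^d=0$: split the coordinates into pairs, and impose an equation $x_i=\zeta x_j$ with $\zeta^d=-1$ on each pair.

Much more is known in low dimension. In characteristic zero, Segre \cite{Segre} proved that $N(1,d)\le(d-2)(11d-6)$, and Bauer and Rams \cite{BR} lowered this to $11d^2-30d+18$. Degtyarev, Itenberg, and Ottem \cite{DIO} used lattice theory to show that $N(2,3)=405$. Patel, Riedl, Smith, and Tseng \cite{PRST} proved that $N(2,d)=O(d^4)$, and this was recently improved.

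\begin{theorem}[Beheshti and Mukhopadhyay \cite{BM}]
If $p=0$ and $d\ge6$, then $N(2,d)\le225d^3-1370d^2+1800d$.
\end{theorem}

The arguments in \cite{PRST,BM} detect a plane through its lines, which form a component of a variety of lines with high contact to $X$. This is not possible when $d\le2m$. Every component of the variety of lines on $X$ has dimension at least $4m-1-d$, whereas the lines of an $m$-plane form a family of dimension $2m-2$. For fixed $d$ and large $m$ we are not aware of an earlier bound of the form $\exp(o(m^2))$, even for complex cubics.

No such bound can hold in all characteristics. If $q=d-1$ is a power of $p$, then the Fermat hypersurface is a Hermitian variety, and it contains
\begin{equation}\label{eq:herm}
\prod_{i=0}^m\big(q^{2i+1}+1\big)>(d-1)^{(m+1)^2}
\end{equation}
planes of dimension $m$ (see, for example, \cite{Cheng}).

\subsection{New results}

We show that, on a logarithmic scale, the lower bound in Theorem \ref{th:old} has the right order. Conditions such as $p\nmid d-1$ are understood to hold when $p=0$.

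\begin{theorem}\label{th:main}
Let $m\ge2$ and $d\ge3$, put $n=2m+2$, and suppose that $p\nmid d-1$. Let $X\subset\PP_K^{2m+1}$ be a smooth hypersurface of degree $d$. Then
\begin{equation}\label{eq:general}
N(X)\le(dn)^{(4+\lceil\log_2(d-2)\rceil)\,n}.
\end{equation}
If in addition $p=0$, or $p>(m+1)(d-2)$, or $d=3$, then
\begin{equation}\label{eq:two}
N(X)\le\big(d(d-2)n+d\big)^{n}.
\end{equation}
\end{theorem}

Comparing with the Fermat hypersurface, we obtain the order of growth.

\begin{corollary}\label{co:order}
If $d\ge3$ is fixed and $p\nmid d(d-1)$, then $\log N(m,d)=\Theta_d(m\log m)$. If $p=0$, then as $m\to\infty$,
\[
m^{(1+o(1))m}\le N(m,d)\le m^{(2+o(1))m}.
\]
\end{corollary}

For cubics, Theorem \ref{th:main} gives $N(m,3)\le(6m+9)^{2m+2}$ in every characteristic other than two. In characteristic two, \eqref{eq:herm} gives $N(m,3)>2^{(m+1)^2}$.

We do not determine the constant in the exponent, which in characteristic zero lies between $1$ and $2$. We also leave open the growth rate when $p\mid d$, where we have only the upper bound, and when $d-1$ is a multiple of $p$ but not a power of $p$.

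The exponent $(m+1)^2$ in Theorem \ref{th:old} is the dimension of the Grassmannian. To avoid it, we describe a plane by a bounded number of its points, and we use the Hessian to produce the remaining points. Two known ideas enter here. The first is that a common half-dimensional isotropic subspace of two nondegenerate symmetric forms $Q_1,Q_2$ is invariant under $Q_1^{-1}Q_2$. This is classical for pencils of quadrics, and it underlies the attack of Kipnis and Shamir \cite{KS} on the oil and vinegar signature scheme. The second is the Popov--Belevitch--Hautus rank test from control theory \cite{Hautus}, a polynomial version of which appears in the proof of Lemma \ref{le:two}. Our task is to deduce from smoothness that the points produced in this way span the whole plane.

\section{Preliminaries}

\subsection{Varieties and linear sections}

A property holds for a \emph{general} point of an irreducible variety if it holds on a nonempty Zariski open subset. We need the following forms of the theorems of B\'ezout and Bertini. Both are valid in every characteristic.

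\begin{lemma}\label{le:bezout}
Let $Z\subset K^N$ be the common zero set of polynomials of degree at most $D$, where $D\ge1$. Then $Z$ has at most $D^c$ irreducible components of codimension $c$.
\end{lemma}

\begin{proof}
Let $L$ be a general affine subspace of dimension $c$. Each component of codimension $c$ meets $L$ in a nonempty finite set that avoids all other components of $Z$. These points are isolated in $Z\cap L$. By \cite[Corollary 1]{Heintz}, the set $Z\cap L$ has at most $D^c$ irreducible components.
\end{proof}

\begin{lemma}[{\cite[Corollaire 6.11]{Jou}}]\label{le:bertini}
An irreducible form on a vector space of dimension at least three remains irreducible on a general three-dimensional subspace.
\end{lemma}

\subsection{The gradient and the Hessian along a plane}

From now on we assume that $m\ge2$, $d\ge3$, and $p\nmid d-1$. Put $k=m+1$, $n=2k$, and $V=K^n$, and let $F$ be a form of degree $d$ that defines the smooth hypersurface $X$. Let $\planes$ be the set of $k$-dimensional subspaces of $V$ on which $F$ vanishes, so that $N(X)=|\planes|$.

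We regard the gradient as a map $\nabla F\colon V\to V^*$, and the Hessian at $z$ as a symmetric linear map $H(z)\colon V\to V^*$. We write $\adj H(z)$ for the adjugate matrix, and $W^\perp\subset V^*$ for the annihilator of a subspace $W\subset V$.

\begin{lemma}[see \cite{Starr}]\label{le:finite}
Every subspace of $V$ on which $F$ vanishes has dimension at most $k$, and $\planes$ is finite.
\end{lemma}

\begin{proof}
Suppose that $F$ vanishes on $W$. Its derivatives along $W$ also vanish on $W$, so $\nabla F(W)\subset W^\perp$. Since $X$ is smooth, the resulting $n-\dim W$ forms of degree $d-1$ have no common zero in $W\setminus\{0\}$. Hence $\dim W\le k$.

If $\dim W=k$, these forms are a regular sequence $A_1,\ldots,A_k$. A tangent vector at $W$ to the scheme of $m$-planes on $X$ is a tuple of linear forms $\sigma_i$ on $W$ with $\sum\sigma_iA_i=0$. The relations among the $A_i$ are generated by the Koszul relations, whose entries have degree $d-1\ge2$. Thus all the $\sigma_i$ vanish, and $W$ is isolated.
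\end{proof}

Fix $\Lambda\in\planes$, and write
\[
A=\nabla F|_\Lambda\colon\Lambda\to\Lambda^\perp,\qquad
\Phi(z)=H(z)|_\Lambda\colon\Lambda\to\Lambda^\perp\quad(z\in\Lambda).
\]
The map $A$ is given by $k$ forms in $k$ variables with no common nontrivial zero, so it is finite and surjective. Its differential at $z$ is $\Phi(z)$, whose entries are forms of degree $d-2$. We fix bases and put $J(z)=\det\Phi(z)$.

In a basis of $V$ that begins with a basis of $\Lambda$, we have
\[
H(z)=\begin{pmatrix}0&\Phi(z)^T\\ \Phi(z)&*\end{pmatrix}\qquad(z\in\Lambda).
\]
Therefore, if $z\in\Lambda$ and $J(z)\ne0$, then
\begin{equation}\label{eq:inverse}
\det H(z)=\pm J(z)^2\ne0
\qquad\text{and}\qquad
\adj H(z)\big|_{\Lambda^\perp}=\det H(z)\cdot\Phi(z)^{-1}.
\end{equation}
The matrix $\adj H(z)$ depends only on $F$ and $z$. Thus \eqref{eq:inverse} allows us to invert $\Phi(z)$ without knowing $\Lambda$.

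\section{Recovering a plane from a few of its points}

In this section we keep $\Lambda\in\planes$ fixed and prove Lemmas \ref{le:two} and \ref{le:module}, which give explicit spanning sets for $\Lambda$. Both depend on a bound for the drop in rank of $\Phi$ along a hypersurface. For an irreducible hypersurface $R\subset\PP(\Lambda)$, let $c(R)$ be the dimension of $\ker\Phi(z)$ at a general point $[z]\in R$.

\begin{lemma}\label{le:corank}
The form $J$ is not identically zero. Every irreducible component $R$ of $\{J=0\}\subset\PP(\Lambda)$ satisfies
\[
c(R)\le1+\log_2\deg R.
\]
If $p=0$, or $p>k(d-2)$, or $d=3$, then $c(R)=1$.
\end{lemma}

\begin{proof}
Let $a\colon\PP(\Lambda)\to\PP(\Lambda^\perp)$ be the finite morphism induced by $A$. Its differential at $[z]$ is the map $\Lambda/Kz\to\Lambda^\perp/KA(z)$ induced by $\Phi(z)$. Euler's identity gives $\Phi(z)z=(d-1)A(z)$. Since $p\nmid d-1$, the map $\Phi(z)$ carries $Kz$ isomorphically onto $KA(z)$. Hence the kernel of $da$ at $[z]$ is isomorphic to $\ker\Phi(z)$.

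Let $Y\subset\PP(\Lambda)$ be an irreducible subvariety, and let $L$ and $L_0$ be the function fields of $Y$ and $a(Y)$. The projection formula gives
\begin{equation}\label{eq:projection}
[L:L_0]\cdot\deg a(Y)=(d-1)^{\dim Y}\deg Y.
\end{equation}
The kernel of $d(a|_Y)$ at a general point has dimension $e=\dim_L\Omega_{L/L_0}$. If $p=0$, then $e=0$. If $p>0$, then $[L:L_0L^p]=p^e$ by \cite[Theorem 26.5]{Mat}, so $p^e$ divides $[L:L_0]$. By \eqref{eq:projection}, it then divides $\deg Y$.

For $Y=\PP(\Lambda)$ we get $e=0$, so $J$ is not identically zero. For $Y=R$ we have $e\ge c(R)-1$, because $R$ has codimension one. Thus $c(R)=1$ if $p=0$, and $p^{c(R)-1}$ divides $\deg R$ if $p>0$. This proves the stated inequality. It also gives $c(R)=1$ when $p>k(d-2)=\deg J$.

Finally, suppose that $d=3$, so that $p\ne2$ and $A$ is quadratic. We use the correspondence
\[
\Gamma=\{(z,v)\in\Lambda^2:\Phi(z)v=0\},
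\]
which is familiar from the study of Hessians of cubics \cite{AR}. We have $A(z+v)-A(z-v)=2\Phi(z)v$. Hence the linear isomorphism $(z,v)\mapsto(z+v,z-v)$ identifies $\Gamma$ with $\{(u,u'):A(u)=A(u')\}$. This set has dimension $k$, since $A$ is finite. If $c(R)\ge2$, then the part of $\Gamma$ above the affine cone over $R$ has dimension at least $(k-1)+2$, a contradiction.
\end{proof}

When the rank drops by only one, two points determine the plane.

\begin{lemma}\label{le:two}
Suppose that $c(R)=1$ for every component $R$ of $\{J=0\}$. Then, for general $(x,y)\in\Lambda^2$, the coefficients of the vector-valued polynomial
\[
w(t)=\adj H(x+ty)\,\nabla F(x)
\]
span $\Lambda$.
\end{lemma}

\begin{proof}
A general pair satisfies $J(x)\ne0$ and $J(y)\ne0$. We claim that it also satisfies
\begin{equation}\label{eq:rank}
\im\Phi(x+\tau y)+KA(x)=\Lambda^\perp\qquad\text{for every }\tau\in K.
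\end{equation}
Consider the closed set
\[
B=\{(x,z)\in\Lambda^2:\im\Phi(z)+KA(x)\ne\Lambda^\perp\}.
\]
It lies in $\Lambda\times\{J=0\}$, which has pure dimension $2k-1$. If $z$ is general in a component of $\{J=0\}$, then $\im\Phi(z)$ is a hyperplane. Since $A$ is surjective, some value $A(x)$ lies outside this hyperplane. Thus $B$ contains no component of $\Lambda\times\{J=0\}$, and $\dim B\le2k-2$.

If $J(x)\ne0$ and \eqref{eq:rank} fails, then it fails at some $\tau\ne0$. So $(x,y)$ is in the image of
\[
B\times(K\setminus\{0\})\to\Lambda^2,\qquad(x,z,\tau)\mapsto\big(x,(z-x)/\tau\big).
\]
This image has dimension at most $2k-1$, which proves the claim.

Fix a general pair $(x,y)$ and write $\Phi_t=\Phi(x+ty)$. By \eqref{eq:inverse}, we have the identity of rational functions
\[
w(t)=\det H(x+ty)\cdot\Phi_t^{-1}A(x),
\]
and the scalar factor is not identically zero. In particular, the coefficients of $w(t)$ lie in $\Lambda$. Suppose that $\psi\in\Lambda^*$ vanishes on all of them, and put $\rho(t)=\psi\,\Phi_t^{-1}$. This is a row vector of rational functions, and it satisfies
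\begin{equation}\label{eq:rho}
\rho(t)\Phi_t=\psi,\qquad\rho(t)A(x)=0.
\end{equation}

Suppose that $\rho$ has a pole at $\tau\in K$, with leading Laurent coefficient $\rho_0\ne0$. Then \eqref{eq:rho} gives $\rho_0\Phi_\tau=0$ and $\rho_0A(x)=0$, contrary to \eqref{eq:rank}. So $\rho$ is a polynomial.

The matrix polynomial $\Phi_t$ has degree $d-2\ge1$, and its leading coefficient $\Phi(y)$ is invertible. If $\rho\ne0$, then $\rho(t)\Phi_t$ has degree $\deg\rho+d-2\ge1$, contrary to \eqref{eq:rho}. Therefore $\rho=0$, and so $\psi=0$.
\end{proof}

In small characteristic, Lemma \ref{le:corank} allows $c(R)$ to grow with $m$, but only if $\deg R$ grows as well. We can take advantage of the large degree by replacing the line through $x$ and $y$ with a projective plane, on which $R$ stays irreducible. Put
\[
s=1+\lceil\log_2(d-2)\rceil.
\]

\begin{lemma}\label{le:module}
Let $(x_1,x_2,x_3)\in\Lambda^3$ be general, and let $\Pi$ be the span of these vectors. Let $\alg\subset\operatorname{End}(\Lambda)$ be the algebra generated by the operators
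\[
M(z)=\Phi(x_1)^{-1}\Phi(z),\qquad z\in\Pi.
\]
Then the $\alg$-module $\Lambda$ can be generated by $s$ elements.
\end{lemma}

\begin{proof}
Let $J_1,\ldots,J_b$ be the distinct irreducible factors of $J$, and put $R_i=\{J_i=0\}$. We may assume that $J(x_1)\ne0$ and, by Lemma \ref{le:bertini}, that each $J_i|_\Pi$ is irreducible. The points of $R_i$ at which $\dim\ker\Phi>c(R_i)$ form a closed set of codimension at least two in $\PP(\Lambda)$. We may therefore also assume that each curve $R_i\cap\PP(\Pi)$ has a point at which $\dim\ker\Phi=c(R_i)$.

Let $S$ be a simple $\alg$-module of dimension $\sigma$, and suppose that $S^{\oplus\mu}$ is a quotient of $\Lambda$, with $\mu\ge1$. We will show that
\begin{equation}\label{eq:mult}
\mu\le s\sigma.
\end{equation}
Let $g(z)$ be the determinant of $M(z)$ acting on $S$. This is a form on $\Pi$ of degree $\sigma(d-2)>0$, and $g(x_1)=1$. Since $S$ is a quotient of $\Lambda$, the form $g$ divides $\det M(z)=J(z)/J(x_1)$. Hence some $J_i|_\Pi$ divides $g$, and for this $i$ we have $\deg R_i\le\sigma(d-2)$.

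At every point of $R_i\cap\PP(\Pi)$, the operator $M(z)$ is singular on $S$. Its cokernel on $\Lambda$ maps onto its cokernel on $S^{\oplus\mu}$, and so has dimension at least $\mu$. It follows that $\mu\le c(R_i)$. By Lemma \ref{le:corank},
\[
\mu\le1+\log_2\sigma+\log_2(d-2)\le\sigma+s-1\le s\sigma.
\]
This proves \eqref{eq:mult}.

Let $\mathfrak r$ be the Jacobson radical of $\alg$. Since $K$ is algebraically closed, Wedderburn's theorem shows that each simple module $S$ occurs in $(\alg/\mathfrak r)^{\oplus s}$ with multiplicity $s\dim S$. By \eqref{eq:mult}, the semisimple module $\Lambda/\mathfrak r\Lambda$ is a quotient of $(\alg/\mathfrak r)^{\oplus s}$. Nakayama's lemma now gives $s$ generators of $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We first show that formulas of low degree which recover every plane force the number of planes to be small.

\begin{lemma}\label{le:count}
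Let $\maps$ be a finite set of polynomial maps $V^r\to V$ of degree at most $E$ that includes the $r$ coordinate projections. For $\mathbf x\in V^r$, let $W(\mathbf x)$ be the span of $\{w(\mathbf x):w\in\maps\}$. Suppose that for every $\Lambda\in\planes$ we have $W(\mathbf x)=\Lambda$ for general $\mathbf x\in\Lambda^r$. Then
\[
|\planes|\le(dE)^{rk}.
\]
\end{lemma}

\begin{proof}
Let $Z$ be the set of $\mathbf x\in V^r$ such that $F$ vanishes on $W(\mathbf x)$. It is defined by the coefficients of $F\big(\sum_{w\in\maps}t_w\,w(\mathbf x)\big)$, regarded as a polynomial in the variables $t_w$. These coefficients have degree at most $dE$ in $\mathbf x$.

Let $Z^\circ\subset Z$ be the open subset on which $\dim W(\mathbf x)\ge k$. If $\mathbf x\in Z^\circ$, then $W(\mathbf x)\in\planes$ by Lemma \ref{le:finite}. Since $\maps$ includes the projections, we also have $\mathbf x\in W(\mathbf x)^r$. Thus
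\begin{equation}\label{eq:cover}
Z^\circ\subset\bigcup_{\Lambda\in\planes}\Lambda^r,
\end{equation}
and this union is finite.

Fix $\Lambda\in\planes$. By hypothesis, a general point of $\Lambda^r$ lies in $Z^\circ$. Hence $\Lambda^r$ is contained in an irreducible component $Y$ of $Z$, and $Y\cap Z^\circ$ is dense in $Y$. By \eqref{eq:cover} we have $\dim Y\le rk$, so $Y=\Lambda^r$. The spaces $\Lambda^r$ are therefore distinct irreducible components of $Z$. Each has codimension $rk$ in $V^r$, and Lemma \ref{le:bezout} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We apply Lemma \ref{le:count} to two sets of maps, each of which depends only on $F$.

\paragraph{The bound \eqref{eq:two}.}
Suppose that $p=0$, or $p>k(d-2)$, or $d=3$. Take $r=2$. Let $\maps$ consist of the two projections and the coefficients, with respect to $t$, of $\adj H(x+ty)\,\nabla F(x)$. These maps have degree at most
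\[
E=(n-1)(d-2)+(d-1)=n(d-2)+1
\]
in $(x,y)$. Lemmas \ref{le:corank} and \ref{le:two} show that the hypothesis of Lemma \ref{le:count} holds. Hence
\[
N(X)\le(dE)^{2k}=\big(d(d-2)n+d\big)^n.
\]

\paragraph{The bound \eqref{eq:general}.}
Take $r=s+3$, and write a point of $V^r$ as $\mathbf x=(x_1,x_2,x_3,u_1,\ldots,u_s)$. Define matrices $B_\alpha$ by
\[
\adj H(x_1)\,H(t_1x_1+t_2x_2+t_3x_3)=\sum_\alpha B_\alpha\,t_1^{\alpha_1}t_2^{\alpha_2}t_3^{\alpha_3}.
\]
Their entries are forms of degree $n(d-2)$ in $(x_1,x_2,x_3)$. Let $\maps$ consist of the projections and all the maps
\[
\mathbf x\mapsto B_{\alpha^{(1)}}\cdots B_{\alpha^{(\ell)}}u_i,\qquad0\le\ell\le m,\quad1\le i\le s.
\]
These have degree at most $E=mn(d-2)+1\le dn^2$.

Fix $\Lambda\in\planes$. Suppose that $\mathbf x\in\Lambda^r$ and $J(x_1)\ne0$. By \eqref{eq:inverse}, for every $z$ in the span $\Pi$ of $x_1,x_2,x_3$, the operator $\adj H(x_1)\,H(z)$ preserves $\Lambda$ and acts on it as $\det H(x_1)\cdot\Phi(x_1)^{-1}\Phi(z)$. Since $K$ is infinite, these operators have the same linear span as the $B_\alpha$. In particular, the $B_\alpha$ preserve $\Lambda$, and $W(\mathbf x)\subset\Lambda$.

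Now choose $x_1,x_2,x_3$ as in Lemma \ref{le:module}, and let $u_1,\ldots,u_s$ generate $\Lambda$ as an $\alg$-module. The restrictions of the $B_\alpha$ to $\Lambda$ generate $\alg$. Let $U_0$ be the span of the $u_i$, and put $U_{\ell+1}=U_\ell+\sum_\alpha B_\alpha U_\ell$. This chain increases strictly until it reaches a submodule, which must be $\Lambda$. Since $\dim U_0\ge1$ and $\dim\Lambda=m+1$, we have $U_m=\Lambda$. Thus $W(\mathbf x)=\Lambda$ for this choice of $\mathbf x$.

The conditions $J(x_1)\ne0$ and $\dim W(\mathbf x)\ge k$ are open, so $W(\mathbf x)=\Lambda$ for general $\mathbf x\in\Lambda^r$. Lemma \ref{le:count} gives
\[
N(X)\le(d^2n^2)^{(s+3)k}=(dn)^{(s+3)n},
\]
which is \eqref{eq:general}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:order}]
For fixed $d$, the logarithm of the bound \eqref{eq:general} is $O_d(m\log m)$, and the logarithm of the bound \eqref{eq:two} is $(2+o(1))\,m\log m$. If $p\nmid d$, the Fermat hypersurface is smooth and contains at least $(2m+1)!!\ge(m+1)!$ planes of dimension $m$. This gives the lower bounds.
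\end{proof}

\end{document}
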